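\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\w}{\mathbf w}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Branching for generic induced modules]{Ext-Multiplicity Theorem for Generic Parabolically Induced Representations of $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$}
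\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field. Let $\pi$ and $\pi'$ be representations of $\mathrm{GL}_{n+1}(F)$ and $\mathrm{GL}_n(F)$ induced from essentially square-integrable representations, taken in any order. We compute $\Ext^i_{\mathrm{GL}_n(F)}(\pi,\pi'^\vee)$ for all $i$ from the weight filtration on the cohomology of an explicit affine variety. This extends K.~Y.~Chan's theorem on standard modules.

We deduce that multiplicity one, the vanishing of $\Ext^1$ and the vanishing of all higher Ext-groups are equivalent. They hold exactly when passing to the standard quotients of $\pi$ and $\pi'$ preserves the order of the pole of a product of Rankin-Selberg $L$-factors at $s=1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $G_n=\mathrm{GL}_n(F)$. An irreducible representation of $G_{n+1}$ has each irreducible representation of $G_n$ as a quotient at most once \cite{AGRS10}. Prasad \cite{Pr18} proposed to study the higher Ext-groups of this restriction, and Chan and Savin \cite{CS21} proved that they vanish for irreducible generic representations. Chan \cite[Theorem 1.1]{Ch23} then showed that, for standard modules $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$,
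\begin{equation}\label{eqn chan}
\dim\Hom_{G_n}(\pi,\pi'^\vee)=1,\qquad \Ext^i_{G_n}(\pi,\pi'^\vee)=0\quad(i\geq1).
\end{equation}
A standard module is a product of essentially square-integrable representations in a particular order. For other orders \eqref{eqn chan} can fail, already when $n=1$. We remove the hypothesis on the order.

For a sequence of segments $\m=(\Delta_1,\dots,\Delta_r)$, set
\[ \lambda(\m)=\St(\Delta_1)\times\dots\times\St(\Delta_r). \]
Let $V$ be the vector space with basis $b_{i,\rho}$ $(\rho\in\Delta_i)$, graded by the cuspidal representation $\rho$. Set $b_{i,\rho}=0$ for $\rho\notin\Delta_i$. Let $\cE(\m)$ be the affine space of operators $N$ on $V$ such that, for all $\rho\in\Delta_i$,
\[ Nb_{i,\rho}\in b_{i,\nu\rho}+\sum_{j>i}\C\, b_{j,\nu\rho}. \]
Here $\nu=|\det|_F$. For a second sequence $\m'$, with space $V'$, define
\[ \cH^{\pm}=\bigoplus_\rho V_\rho\otimes V'_{\nu^{\mp1/2}\rho^\vee},\qquad \cE=\cE(\m)\times\cE(\m'), \]
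\[ Y=\{(N,N',v)\in\cE\times\cH^+:(N\otimes1+1\otimes N')v=0\}. \]
From now on $\lambda(\m)$ and $\lambda(\m')$ are representations of $G_{n+1}$ and $G_n$ respectively. Our main result is:

\begin{theorem}\label{thm main}
For all $\m$, $\m'$ and all $i\geq0$,
\[ \dim\Ext^i_{G_n}(\lambda(\m),\lambda(\m')^\vee)=\sum_k\dim\gr^W_kH^{k+i}_c(Y,\mathbb Q), \]
where $W$ is Deligne's weight filtration.
\end{theorem}

For standard modules, $Y$ is a vector bundle over $\cE$ and the formula reduces to \eqref{eqn chan}. In general it gives the exact range of validity of \eqref{eqn chan}, which we now describe.

The segment $[\nu^a\rho,\nu^b\rho]$ \emph{precedes} $[\nu^{a'}\rho,\nu^{b'}\rho]$ if $a<a'\leq b+1\leq b'$ are integers. We call $\m$ \emph{standard} if no $\Delta_i$ precedes a later $\Delta_j$. Consider two moves on adjacent segments $\Delta_i,\Delta_{i+1}$. If they are unlinked, interchange them. If $\Delta_i$ precedes $\Delta_{i+1}$, replace them by their union and intersection. These moves lead to a standard sequence $\m^\flat$, unique up to order (Lemma \ref{lem fibres}), and $\lambda(\m^\flat)$ is a quotient of $\lambda(\m)$ \cite[Section 3.3]{Ch23}. Let $h(\m,\m')$ be the order of the pole at $s=1/2$ of
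\[ \prod_{i,j}L(s,\St(\Delta_i)\times\St(\Delta'_j)). \]
It is a count of pairs of segments; see \eqref{eqn pole}.

\begin{theorem}\label{thm criterion}
The following are equivalent:
\begin{enumerate}
\item $\dim\Hom_{G_n}(\lambda(\m),\lambda(\m')^\vee)=1$;
\item $\Ext^1_{G_n}(\lambda(\m),\lambda(\m')^\vee)=0$;
\item $\Ext^i_{G_n}(\lambda(\m),\lambda(\m')^\vee)=0$ for all $i\geq1$;
\item $h(\m,\m')=h(\m^\flat,\m'^\flat)$.
\end{enumerate}
\end{theorem}

In particular, Chan's theorem has a converse:

\begin{corollary}\label{cor converse}
If $\dim\Hom_{G_n}(\lambda(\m),\tau)=1$ for every irreducible generic representation $\tau$ of $G_n$, then $\m$ is standard.
\end{corollary}

For arbitrary $\m$ and $\m'$, Chan proved that the Hom space is non-zero \cite[Section 3.3]{Ch23}. The closest later work is due to Qadri \cite{Qa23}. He takes $\pi$ to be a product of cuspidal representations. He gives a sufficient condition for \eqref{eqn chan} when $\pi'$ is irreducible generic with segments on distinct cuspidal lines, and he determines the Hom space when $\pi'$ is essentially square-integrable. He also computes it in some further examples and asks for the multiplicity in general. Section \ref{ss steinberg} recovers these multiplicities, together with the higher Ext-groups. Section \ref{ss richardson} shows that the general answer is much richer: it contains the cohomology of open Richardson varieties, which computes extensions between Verma modules.

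In other directions, there are Ext-vanishing theorems for orthogonal and unitary groups \cite{Che23,Pr23} and for Archimedean fields \cite{WZ25}, and the quotient branching law for irreducible representations is the subject of \cite{Ch22}. We do not treat Archimedean fields or arbitrary irreducible representations. We do obtain an analogue of Theorem \ref{thm main} for Zelevinsky standard representations (Theorem \ref{thm zelevinsky}).

The proof resolves $\lambda(\m)\boxtimes\lambda(\m')$ by families induced from cuspidal representations. The coinvariants of such a family and the equivariant homology of a corresponding variety are both identified with one ideal. A weight argument then assembles the pieces. We use \eqref{eqn chan} only for products of cuspidal representations with at most one linked pair.

Several ideas are borrowed. The joint use of left and right Bernstein-Zelevinsky filtrations comes from \cite{CS21,Ch23}, and deformation in families is used in \cite{CPS17}. Our ideals are of the kind known as wheel conditions \cite{FO01}. The resolution is a version for groups of the one in \cite{BKM14}. The argument with the function $f$ in Proposition \ref{prop geometry} is a form of dimensional reduction \cite{Da17}. The shape of $Y$ is suggested by the dual of the Rankin-Selberg period in \cite{BZSV24}.

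\section{Preliminaries}

\subsection{Notations}
Representations are smooth and complex, induction and Jacquet functors are normalized, and cuspidal representations are irreducible. For a representation $\rho$ of $G_k$, write $n(\rho)=k$. Put $\rho^*=\nu^{-1/2}\rho^\vee$ for $\rho$ cuspidal, and $\Delta^*=\{\rho^*:\rho\in\Delta\}$ for a segment $\Delta$.

For $\Delta=[\nu^a\rho,\nu^b\rho]$, the product $\nu^a\rho\times\dots\times\nu^b\rho$ has a unique irreducible quotient $\St(\Delta)$ and a unique irreducible submodule $\langle\Delta\rangle$. They are characterized by their cuspidal Jacquet modules, which are $\nu^b\rho\boxtimes\dots\boxtimes\nu^a\rho$ and $\nu^a\rho\boxtimes\dots\boxtimes\nu^b\rho$ respectively \cite{Ze80}.

We work with group homology, using $\Ext^i_{G_n}(\pi,\pi'^\vee)\cong H_i(G_n,\pi\otimes\pi')^*$. Let $\Wh$ be the exact functor of Whittaker coinvariants. There is a natural isomorphism $\Wh(\pi_1\times\pi_2)\cong\Wh(\pi_1)\otimes\Wh(\pi_2)$. Let $\Gamma_k$ be the Gelfand-Graev representation of $G_k$. For a representation $\pi$ of $G_{n+1}$, the restriction $\pi|_{G_n}$ has the functorial Bernstein-Zelevinsky filtration \cite{BZ77}, with layers
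\begin{equation}\label{eqn bz}
\nu^{1/2}\pi^{(k)}\times\Gamma_{k-1}\qquad(1\leq k\leq n+1).
\end{equation}
The bottom layer is $\Wh(\pi)\otimes\Gamma_n$. It gives a natural map
\[ \iota:\Wh(\pi)\otimes\Wh(\pi')\to(\pi\otimes\pi')_{G_n}. \]

\subsection{Rankin-Selberg integrals}\label{ss rs}
We need two facts from \cite{JPSS83}. First, $L(s,\St(\Delta)\times\St(\Delta'))$ has at most a simple pole at $s=1/2$, and the pole occurs exactly when
\begin{equation}\label{eqn pole}
\Delta=[\nu^a\rho,\nu^b\rho],\quad \Delta'^*=[\nu^{a'}\rho,\nu^{b'}\rho]\quad\text{with integers } a\leq a'\leq b\leq b'.
\end{equation}
Second, suppose that $\lambda(\m)$ and $\lambda(\m')$ are irreducible and $h(\m,\m')=0$. Then their Rankin-Selberg integrals are holomorphic at $s=1/2$ and define a $G_n$-invariant form. On $\Gamma_n\otimes\lambda(\m')$ this form is the non-zero pairing of compactly supported Whittaker functions with the Whittaker model of $\lambda(\m')$. Hence $\iota\neq0$ in this case.

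\subsection{Words}
A \emph{word} $\w$ consists of a finite set $\cI=\cI_1\sqcup\cI_2$, a total order on each part, and cuspidal representations $\rho_c$ $(c\in\cI)$. The $n(\rho_c)$ are required to add up to $n+1$ on $\cI_1$ and to $n$ on $\cI_2$. Let $S=\C[x_c:c\in\cI]$, and let $R$ be its completion at the origin.

A pair $\{c,e\}$ with one element in each part is a \emph{positive edge} if $\rho_e\cong\rho_c^*$, and a \emph{negative edge} if $\rho_e\cong\nu\rho_c^*$. Both conditions are symmetric in $c$ and $e$. The \emph{form} of the edge is $x_c+x_e$. Let $\epsilon^+$ (resp. $\epsilon^-$) be the product of the forms of all positive (resp. negative) edges. A positive (resp. negative) \emph{matching} is a set $\mu$ of disjoint positive (resp. negative) edges, and $(\mu)$ is the ideal generated by their forms.

An \emph{ascent} is a pair $c<d$ in the same part with $\rho_d\cong\nu\rho_c$. A \emph{triangle} $(c,d,e)$ consists of an ascent $(c,d)$ and a positive edge $\{c,e\}$. Then $\{d,e\}$ is a negative edge. Define
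\[ I(\w)=\bigcap_{\text{triangles }(c,d,e)}(x_c+x_e,\;x_d+x_e)\subset S, \]
where an empty intersection is $S$. A prime ideal is \emph{mixed} if it is generated by the forms of one positive and one negative edge. It then contains the form of no other edge.

\subsection{A lemma}
Let $\Lambda$ be $S$ or $R$. A $\Lambda$-module is \emph{of type} $+$ if it has a filtration with subquotients $\Lambda/(\mu)$, one for each positive matching $\mu$, such that the empty matching gives the bottom step. We denote a generator of that step by $\omega$. Type $-$ is defined in the same way.

\begin{lemma}\label{lem algebra}
Let $M^\pm$ be of type $\pm$. Suppose that $M^+$ and $M^-$ have isomorphic torsion submodules and isomorphic maximal torsion-free quotients. Then there is an isomorphism of $M^+$ onto an ideal $I$ which sends $\omega$ to $\epsilon^+$. The ideal $I$ is an intersection of mixed primes, and a mixed prime $\p$ contains $I$ if and only if $M^+_\p$ is not free.
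\end{lemma}

\begin{proof}
The union of a positive and a negative matching has no cycle, since going around one would give $\rho_c\cong\nu^k\rho_c$ with $k\neq0$. So the forms of its edges are linearly independent. For a prime $\p$, let $a^\pm$ be the largest size of a $\pm$ matching $\mu$ with $(\mu)\subset\p$. Then
\begin{equation}\label{eqn pd}
\mathrm{pd}\,M^\pm_\p\leq a^\pm,\qquad a^++a^-\leq\mathrm{ht}\,\p.
\end{equation}
Let $\p$ be an associated prime of the common torsion submodule. Both $M^\pm_\p$ have depth zero, so $\mathrm{ht}\,\p\leq a^\pm$ by the Auslander-Buchsbaum formula. By \eqref{eqn pd} this forces $\p=0$, which is absurd. Hence $M^+\cong M^-$ is torsion-free of rank one, and $\mathrm{pd}\,M^+_\p\leq\frac12\mathrm{ht}\,\p$ for all $\p$.

At a prime of height one, $M^+/\Lambda\omega$ has length one if the prime divides $\epsilon^+$, and length zero otherwise. Thus $\omega\mapsto\epsilon^+$ identifies $M^+$ with an ideal $I$ that lies in no prime of height one. Likewise $M^-$ is isomorphic to such an ideal containing $\epsilon^-$. Two isomorphic ideals of this kind in a normal domain are equal. So $\epsilon^+,\epsilon^-\in I$.

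Let $\p$ be an associated prime of $\Lambda/I$. Then $\mathrm{ht}\,\p\geq2$ and $I_\p$ has depth one. Hence $\mathrm{ht}\,\p-1\leq\frac12\mathrm{ht}\,\p$, and $\mathrm{ht}\,\p=2$. As $\p$ contains $\epsilon^+$ and $\epsilon^-$, it is mixed. Finally, for any mixed $\p$ the elements $\epsilon^\pm$ generate $\p\Lambda_\p$. So $I_\p$ is either $\Lambda_\p$ or the non-free module $\p\Lambda_\p$. The lemma follows.
\end{proof}

\section{Cuspidal families}

Fix a word $\w$. In this section the ideal $I(\w)$ is realized in two ways.

\subsection{Coinvariants}
Let $\tilde\rho_c=\rho_c\otimes\C[X_c^{\pm1}]$, where $g$ acts by $\rho_c(g)X_c^{\mathrm{val}\det g}$. Let $P$ and $P'$ be the ordered products of the $\tilde\rho_c$ over $\cI_1$ and $\cI_2$. The $\tilde\rho_c$ are projective, and parabolic induction preserves projectivity by Bernstein's second adjointness. So $P$, $P'$ and all their subproducts are projective.

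Let $A=\C[X_c^{\pm1}:c\in\cI]$. The map $X_c\mapsto\exp(x_c)$ makes $R$ a flat $A$-algebra. Set $\cP(\w)=(P\boxtimes P')\otimes_AR$. Then $\Wh(\cP(\w))$ is free of rank one over $R$.

\begin{proposition}\label{prop family}
We have $H_i(G_n,\cP(\w))=0$ for $i>0$. For each generator $\omega$ of $\Wh(\cP(\w))$, there is an isomorphism $\cP(\w)_{G_n}\cong I(\w)R$ sending $\iota(\omega)$ to $\epsilon^+$.
\end{proposition}

\begin{proof}
The vanishing holds because $P'$ is projective and $R$ is flat. Let $M=(P\otimes P')_{G_n}$, so that $\cP(\w)_{G_n}=M\otimes_AR$.

\smallskip\noindent
\emph{Step 1: two filtrations.} Let $c\in\cI_1$ and $e\in\cI_2$ with $n(\rho_c)=n(\rho_e)=k$. Take the coinvariants of $\nu^{1/2}\rho_c\otimes\rho_e$ under the kernel of $\mathrm{val}\det$. The result is a semisimple module for the quotient group $\mathbb Z$, and it is multiplicity free by Schur's lemma. It follows that
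\[ (\nu^{1/2}\tilde\rho_c\otimes\tilde\rho_e)_{G_k}\cong\C[X_c^{\pm1},X_e^{\pm1}]/(\ell_{ce}),\qquad \ell_{ce}=\prod_t(1-tX_cX_e). \]
Here $t$ runs over the finitely many scalars with $\rho_e\otimes t^{-\mathrm{val}\det}\cong\rho_c^*$. In $R$, the element $\ell_{ce}$ is a unit times $x_c+x_e$ if $\{c,e\}$ is a positive edge, and a unit otherwise.

Since $P'$ is projective, \eqref{eqn bz} induces a filtration of $M$. By Frobenius reciprocity, its $k$-th layer is the module of $G_{n+1-k}\times G_{k-1}$-coinvariants of $(\nu^{1/2}P^{(k)}\boxtimes\Gamma_{k-1})\otimes r(P')$, where $r$ is the Jacquet functor. Apply the geometric lemma to $r(P')$ and the Leibniz rule to $P^{(k)}$ \cite{BZ77}. This filters the layer by the modules
\[ (\nu^{1/2}P_C\otimes P'_D)_{G_{n+1-k}}\otimes\Wh(P_{\cI_1\setminus C})\otimes\Wh(P'_{\cI_2\setminus D}). \]
Here $P_C$ and $P'_D$ run over the subproducts that are representations of $G_{n+1-k}$. Frobenius reciprocity and the geometric lemma filter the first factor in turn. The subquotients are the products $\bigotimes_{c\in C}(\nu^{1/2}\tilde\rho_c\otimes\tilde\rho_{\mu(c)})_{G_{n(\rho_c)}}$, for the bijections $\mu:C\to D$ that preserve $n(\cdot)$. All the subquotients arising from $P'$ are projective, so no exactness is lost in these steps.

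Thus $M$ is filtered by the modules $A/(\ell_{c\mu(c)}:c\in C)$, one for each such partial bijection $\mu$. The empty one gives the image of $\iota$. So $M\otimes_AR$ is of type $+$.

The involution $g\mapsto{}^tg^{-1}$ preserves $G_n\subset G_{n+1}$. It reverses products, and replaces $\rho_c$ by $\rho_c^\vee$ and $X_c$ by $X_c^{-1}$. It therefore exchanges positive and negative edges, and $M\otimes_AR$ is also of type $-$. By Lemma \ref{lem algebra}, it remains to show that $M\otimes_AR$ fails to be free at a mixed prime $\p$ exactly when $\p$ comes from a triangle.

\smallskip\noindent
\emph{Step 2: mixed primes.} The prime $\p\cap A$ defines the subtorus $\Sigma$ given by $X_cX_e=1$ for the two edges $\{c,e\}$ of $\p$. By faithful flatness, $M\otimes_AR$ is free at $\p$ if and only if $M$ is free at a general point of $\Sigma$. Choose $z\in\Sigma$ outside a suitable countable union of proper subvarieties. Then the specializations at $z$ satisfy no relation $\rho_d\cong\nu^k\rho_c$ or $\rho_d\cong\nu^k\rho_c^*$ $(k\in\mathbb Z)$ other than those forced by the two edges. The Koszul complex of $z$ shows that
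\[ \mathrm{Tor}_i^A(M,\C_z)\cong H_i(G_n,P_z\otimes P'_z). \]

Suppose that $\p$ does not come from a triangle. Then either the two edges are disjoint and $P_z$, $P'_z$ have no linked factors, or the only linked pair is in decreasing order. So $P_z$ and $P'_z$ are standard modules. By \eqref{eqn chan}, $\mathrm{Tor}_1^A(M,\C_z)=0$, and $M$ is free at $z$.

Suppose that $\p$ comes from a triangle $(c,d,e)$. The factors of $P_z$ and $P'_z$ commute, apart from the pair $c,d$. Replacing this pair by its Steinberg quotient gives an irreducible generic quotient $\tau\boxtimes\tau'$ of $P_z\boxtimes P'_z$. By \eqref{eqn pole}, $L(s,\tau\times\tau')$ has no pole at $1/2$. By Section \ref{ss rs}, the image of $\iota$ is non-zero in $(\tau\otimes\tau')_{G_n}$, and hence in $M\otimes_A\C_z$. If $M$ were free at $z$, it would have rank one, and the image of $\iota$ would generate it near $z$. This is impossible, because the cokernel of $\iota$ has the subquotient $A/(\ell_{ce})$ and $\ell_{ce}(z)=0$.
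\end{proof}

\subsection{Equivariant homology}
Let $T=(\C^\times)^{\cI}$. We identify $H^*_T(\mathrm{pt})$ with $S$, and characters of $T$ with linear forms. For a $T$-variety $Z$, let $H^T_*(Z)$ be its equivariant Borel-Moore homology with complex coefficients \cite{EG98}. In a bounded range of degrees it is, up to a shift and a Tate twist, the Borel-Moore homology of the variety $(Z\times(\C^l\setminus0)^{\cI})/T$ for large $l$. So it has a weight filtration.

If $Z$ is a representation of $T$, then $H^T_*(Z)=S\cdot[Z]$, and $H^T_k(Z)$ is pure of weight $-k$. If $Z$ is closed in a smooth $T$-variety, then $H^T_*(Z)$ is the equivariant cohomology with supports in $Z$.

Let $V$ and $V'$ have bases $b_c$ indexed by $\cI_1$ and $\cI_2$, where $b_c$ has degree $\rho_c$ and $T$-weight $x_c$. Define $\cH^\pm$ as in the introduction. These spaces have bases indexed by the $\pm$ edges. Let $\cU$ be the space of pairs $u=(N,N')$ spanned by the elementary maps $b_c\mapsto b_d$, for ascents $(c,d)$. Its coordinates are denoted by $u_{cd}$. Put
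\[ \Phi(u)=N\otimes1+1\otimes N':\cH^+\to\cH^-, \]
\[ Y(\w)=\{(u,v)\in\cU\times\cH^+:\Phi(u)v=0\}. \]
On $\cU\times\cH^+\times(\cH^-)^*$ we have the $T$-invariant function
\[ f(u,v,\xi)=\xi(\Phi(u)v)=\sum_{\text{triangles }(c,d,e)}u_{cd}\,v_{ce}\,\xi_{de}. \]

\begin{proposition}\label{prop geometry}
The push-forward $H^T_*(Y(\w))\to H^T_*(\cU\times\cH^+)\cong S$ is injective with image $I(\w)$. Moreover, $H^*_T(f^{-1}(1))=S/I(\w)$.
\end{proposition}

\begin{proof}
Let $Y^+=Y(\w)$, let $Y^-=\{(u,\xi):\xi\circ\Phi(u)=0\}$, and let $M^\pm=H^T_*(Y^\pm)$. Let $B$ be the group of graded automorphisms of $V$ and $V'$ with $b_c\mapsto\C^\times b_c+\sum_{d>c}\C b_d$. It preserves $\cU$ and acts on $Y^\pm$.

By Gaussian elimination, the $B$-orbits in $\cH^+$ are indexed by the positive matchings $\mu$, with representatives $\sum_{\{c,e\}\in\mu}b_c\otimes b_e$. The stabilizer of this vector is an extension by a unipotent group of the subtorus of $T$ defined by $(\mu)$. The part of $Y^+$ over the orbit is a vector bundle. So its equivariant homology is $S/(\mu)$, and lies in even degrees. The long exact sequences of this stratification therefore break into short ones. Hence $M^+$ lies in even degrees and is of type $+$, with $\omega=[\cU\times0]$. In the same way, $M^-$ lies in even degrees and is of type $-$.

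The variety $f^{-1}(1)$ is an equivariant bundle of affine spaces over $(\cU\times\cH^+)\setminus Y^+$, and also over $(\cU\times(\cH^-)^*)\setminus Y^-$. The long exact sequences with supports give exact sequences
\[ 0\to H_T^{\mathrm{odd}}(f^{-1}(1))\to M^\pm\to S\to H_T^{\mathrm{even}}(f^{-1}(1))\to0. \]
The middle maps send $\omega$ to $\epsilon^\pm$, up to sign. As $M^\pm$ has rank one, their kernels are the torsion submodules. The outer terms and the last map do not depend on the sign. Thus Lemma \ref{lem algebra} applies. It shows that $M^+\to S$ is injective, that its image $I$ is an intersection of mixed primes, and that $H^*_T(f^{-1}(1))=S/I$.

Let $\p$ be mixed, and let $T_\p$ be the subtorus whose Lie algebra it defines. By the localization theorem \cite{AB84}, $H^*_T(f^{-1}(1))_\p\neq0$ if and only if $T_\p$ has a fixed point in $f^{-1}(1)$. This happens if and only if $f$ is non-zero on the $T_\p$-fixed subspace. The monomial $u_{cd}v_{ce}\xi_{de}$ survives on that subspace exactly when $\p=(x_c+x_e,x_d+x_e)$. Hence $I=I(\w)$.
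\end{proof}

\section{Proof of Theorem \ref{thm main}}

Let $\cI_1$ and $\cI_2$ now index the bases of the spaces $V$ and $V'$ attached to $\m$ and $\m'$. For $c=(i,\rho)$ put $\rho_c=\rho$. Let $K\subset\cI$ consist of those $c$ that are not first in their segment. For $c=(i,\rho)\in K$, put $c^-=(i,\nu^{-1}\rho)$. Define
\[ y_c=x_c-x_{c^-}\quad(c\in K),\qquad y_c=x_c\quad(c\notin K). \]
The $y_c$ form a basis of the character lattice of $T$.

For $J\subset\cI$, choose a word $\w_J$ depending only on $J\cap K$, as follows. The segments appear one after another in their given order. Inside a segment, $c^-$ comes before $c$ if and only if $c\in J$. The edges, and hence $\epsilon^+$, do not depend on $J$. Put $I_J=I(\w_J)$.

\subsection{A resolution}
Let $\hat\rho_c$ be the base change of $\tilde\rho_c$ to $R$. In this subsection, products are taken over $R$.

\begin{lemma}\label{lem rank one}
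Let $c\neq d$ belong to the same segment.
\begin{enumerate}
\item If $\rho_d\not\cong\nu^{\pm1}\rho_c$, then $\hat\rho_c\times\hat\rho_d\cong\hat\rho_d\times\hat\rho_c$.
\item If $c=d^-$, there are maps $\alpha:\hat\rho_d\times\hat\rho_c\to\hat\rho_c\times\hat\rho_d$ and $\beta$ in the opposite direction, with $\alpha\beta=y_d$ and $\beta\alpha=y_d$. The map $\beta$ is bijective on $\Wh$ and on the component $\hat\rho_d\boxtimes\hat\rho_c$ of the Jacquet module. The map $\alpha$ is bijective on the component $\hat\rho_c\boxtimes\hat\rho_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho_c\not\cong\rho_d$, the standard intertwining operators are regular and non-zero at the origin. In (1) they are isomorphisms at the origin, and hence over $R$. In (2) their composite is, up to a constant, the inverse of Harish-Chandra's $\mu$-function. This has a simple zero at the point of reducibility (\cite{Si80}, \cite[Proposition 1.6]{He11}). So we may rescale one operator to make both composites equal to $y_d$. At the origin, the images of $\beta$ and $\alpha$ are $\St([\rho_c,\rho_d])$ and $\langle[\rho_c,\rho_d]\rangle$. The remaining claims follow from Nakayama's lemma.
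\end{proof}

Let $L\subset G_{n+1}\times G_n$ be the Levi subgroup with one block for each segment. Let $\delta$ be the outer tensor product of all the $\St(\Delta_i)$ and $\St(\Delta'_j)$. Let $Q_J$ be the representation of $L$ induced from the $\hat\rho_c$ in the order $\w_J$. It induces to $\cP(\w_J)$. Fix generators $\omega_J$ of $\Wh(Q_J)$, depending only on $J\cap K$.

\begin{lemma}\label{lem resolution}
There is a commutative cube of $R[L]$-maps $Q_J\to Q_{J\cup\{c\}}$ $(c\notin J)$ sending $\omega_J$ to $y_c\,\omega_{J\cup\{c\}}$. Its total complex, with $Q_J$ in degree $|\cI\setminus J|$, is a resolution of $\delta$.
\end{lemma}

\begin{proof}
The geometric lemma filters the cuspidal Jacquet module of $Q_J$ by the products $\boxtimes_c\hat\rho_c$, one for each way of ordering the members of every segment. The members of a segment are pairwise non-isomorphic, so the Bernstein centre separates these products. The Jacquet module is therefore their direct sum, and every $R$-linear intertwining map respects the components. Each component has endomorphism ring $R$. By Frobenius reciprocity, $\Hom_{R[L]}(Q_J,Q_{J'})\cong R$.

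For $c\notin K$, take multiplication by $y_c$. Let $c\in K$. Any two orders allowed for a given $J$ differ by interchanges of adjacent unlinked factors, and these are isomorphisms by Lemma \ref{lem rank one}(1). In one allowed order, $c$ comes immediately before $c^-$. Apply $\alpha$ to this pair, and rescale by a unit so that $\omega_J\mapsto y_c\,\omega_{J\cup\{c\}}$. The two composites around a square lie in a free $R$-module of rank one and have the same non-zero effect on $\Wh$. So they are equal.

The cuspidal Jacquet functor is exact, and it kills no non-zero object of the Bernstein component of $\delta$. So we may compute the homology on each component of the Jacquet module. If some $c^-$ comes before $c$ in the order of a component, then all the maps in direction $c$ are bijective on it, and the complex is acyclic. In the one remaining component, every segment is in decreasing order. There each map in direction $c$ is $y_c$ times an isomorphism, and we obtain the Koszul complex of the regular sequence $(y_c)_{c\in\cI}$. Thus the homology lies in degree zero and has the same irreducible Jacquet module as $\delta$. Hence it is $\delta$.
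\end{proof}

Induce this resolution to $G_{n+1}\times G_n$ and take $G_n$-coinvariants. By Proposition \ref{prop family}, the terms are acyclic and have coinvariants $I_JR$. By the naturality of $\iota$, the map in direction $c$ sends $\epsilon^+$ to $y_c\epsilon^+$. So it is multiplication by $y_c$. We obtain
\begin{equation}\label{eqn complex}
H_i(G_n,\lambda(\m)\otimes\lambda(\m'))\cong H_i(\cC)\otimes_SR,\qquad \cC_i=\bigoplus_{|\cI\setminus J|=i}I_J,
\end{equation}
where $\cC$ is the total complex of the maps $y_c:I_J\to I_{J\cup\{c\}}$.

\subsection{Weights}\label{ss weights}
Let $Y_{\cI}=Y(\w_{\cI})\times\C^{\cI\setminus K}$. For $c\notin K$, let $t_c$ be the corresponding extra coordinate, on which $T$ acts with weight $y_c$. For $c\in K$, let $t_c=u_{c^-c}$, which also has weight $y_c$. Let $Y_J\subset Y_{\cI}$ be defined by $t_c=0$ for all $c\notin J$. Then $Y_J=Y(\w_J)\times\C^{J\setminus K}$.

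By Proposition \ref{prop geometry}, push-forward to the ambient vector space identifies $H^T_*(Y_J)$ with $I_J$. In particular, $H^T_q(Y_J)$ is pure of weight $-q$. The ambient space of $Y_J$ is a hyperplane of normal weight $y_c$ in that of $Y_{J\cup\{c\}}$. So the push-forward $H^T_*(Y_J)\to H^T_*(Y_{J\cup\{c\}})$ is multiplication by $y_c$.

Let $Y^\circ\subset Y_{\cI}$ be the open set on which all $t_c$ are non-zero. The extension by zero of the constant sheaf on $Y^\circ$ is resolved by sums of the constant sheaves on the $Y_J$. This gives a spectral sequence of mixed Hodge structures
\[ E^1_{p,q}=\bigoplus_{|\cI\setminus J|=p}H^T_q(Y_J)\ \Longrightarrow\ H^T_{p+q}(Y^\circ), \]
whose first page is $\cC$. The row $q$ is pure of weight $-q$, so all later differentials vanish. Therefore
\[ H_p(\cC)\cong\bigoplus_q\gr^W_{-q}H^T_{p+q}(Y^\circ). \]
The locus where all $t_c=1$ is $Y$. Since the $y_c$ form a basis of the character lattice, $Y^\circ\cong T\times Y$. With $m=|\cI|$, it follows that $H^T_k(Y^\circ)\cong H^{BM}_{k-2m}(Y)(m)$. Borel-Moore homology is dual to cohomology with compact support, so
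\[ H_p(\cC)^*\cong\bigoplus_k\gr^W_kH_c^{k+p}(Y,\C). \]
In particular, the graded module $H_p(\cC)$ is finite-dimensional, and it is unchanged by $\otimes_SR$. Theorem \ref{thm main} now follows from \eqref{eqn complex}. \qed

\subsection{Zelevinsky standard representations}
Set $\zeta(\m)=\langle\Delta_1\rangle\times\dots\times\langle\Delta_r\rangle$, again in any order. For standard $\m$ and $\m'$, Chan shows that $\dim\Hom_{G_n}(\zeta(\m),\zeta(\m')^\vee)\leq1$ and that both values occur \cite[Section 3.4]{Ch23}. For an ascent $(c,d)$ of $\w_{\cI}$, let $f_{cd}=\partial f/\partial u_{cd}$. Let $Z\subset\cH^+\times(\cH^-)^*$ be defined by $f_{cd}=1$ when $c=d^-$, and $f_{cd}=0$ for all other ascents.

\begin{theorem}\label{thm zelevinsky}
For all $\m$, $\m'$ and all $i\geq0$,
\[ \dim\Ext^i_{G_n}(\zeta(\m),\zeta(\m')^\vee)=\sum_k\dim\gr^W_kH_c^{k+i}(Z,\mathbb Q). \]
In particular, the Hom space is non-zero if and only if some Ext-group is non-zero, if and only if $Z\neq\emptyset$.
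\end{theorem}

\begin{proof}
In Lemma \ref{lem resolution}, put $Q_{K\setminus J}$ at the vertex $J$. In the directions $c\in K$ use $\beta$, normalized to preserve the generators of $\Wh$. Now only the increasing component of the Jacquet module survives, and we get a resolution of the outer product of the $\langle\Delta_i\rangle$ and $\langle\Delta'_j\rangle$. So \eqref{eqn complex} holds for $\zeta(\m)\otimes\zeta(\m')$ with $I_{K\setminus J}$ in place of $I_J$. The maps are inclusions for $c\in K$, and multiplication by $y_c$ for $c\notin K$.

For a word $\w$, let $Z(\w)\subset\cH^+\times(\cH^-)^*$ be the common zero set of the $f_{cd}$ over its ascents. Then $f^{-1}(1)$ is a bundle of affine spaces over the complement of $Z(\w)$. By the last assertion of Proposition \ref{prop geometry}, push-forward identifies $H^T_*(Z(\w))$ with $I(\w)$. Now apply Section \ref{ss weights} to the varieties $Z(\w_{K\setminus J})\times\C^{J\setminus K}$. For $c\in K$ take $t_c=f_{c^-c}$, which has weight $-y_c$. This gives the formula. The last assertion holds because $H_c^{2\dim Z}(Z)$ is non-zero and pure of weight $2\dim Z$ when $Z\neq\emptyset$.
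\end{proof}

\section{Proof of Theorem \ref{thm criterion}}

\subsection{Fibres of $Y$}
Each $N\in\cE(\m)$ is a direct sum of graded Jordan blocks. Their supports form a multisegment, which we call the \emph{type} of $N$. Part (2) of the next lemma is a case of Reineke's generic extensions \cite{Re01}.

\begin{lemma}\label{lem fibres}
\begin{enumerate}
\item If $N$ and $N'$ have types $\mathfrak n$ and $\mathfrak n'$, then the fibre of $Y\to\cE$ over $(N,N')$ has dimension $h(\mathfrak n,\mathfrak n')$.
\item The moves of the introduction lead to a standard sequence $\m^\flat$, and a general $N\in\cE(\m)$ has type $\m^\flat$. If $\m$ is standard, every $N\in\cE(\m)$ has type $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that each operator is a single block, with supports $\Delta$ and $\Delta'$. The fibre is then the space of graded homomorphisms from the block $\Delta'^*$ to the block $\Delta$. It is one-dimensional if \eqref{eqn pole} holds, and zero otherwise.

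(2) Apply a move whenever the last member of $\Delta_i$ has smaller real exponent than that of $\Delta_{i+1}$. A union-intersection move increases the sum of the squares of the lengths. An interchange preserves this sum and decreases the number of inversions. So the process stops, and the final sequence is standard.

Let $X(\m)$ be the set of operators of degree $\nu$ on $V$ that preserve some graded flag $V=F_1\supset\dots\supset F_{r+1}=0$ in which $F_i/F_{i+1}$ has the graded dimension of $\Delta_i$. It is closed and irreducible, and the conjugates of $\cE(\m)$ are dense in it. An extension with quotient block $\Delta$ and sub-block $\Delta'$ splits unless $\Delta$ precedes $\Delta'$. In that case, a non-split extension has type $\{\Delta\cup\Delta',\Delta\cap\Delta'\}$. So neither move changes $X(\Delta_i,\Delta_{i+1})$. This set is the only condition imposed on $F_i/F_{i+2}$, so neither move changes $X(\m)$. For a standard sequence all the extensions split. This proves (2).
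\end{proof}

Let $T_0\subset T$ be the common kernel of the $y_c$ with $c\in K$, and let $S_0=S/(y_c:c\in K)$. The torus $T_0$ has one coordinate for each segment. It acts linearly on $\cE$, with origin the split point $o$ of type $(\m,\m')$. Its weights on $\cE$ are differences of two coordinates, and its weights on $\cH^+$ are sums of two coordinates. A suitable cocharacter contracts $\cE$ to $o$.

By semicontinuity, the fibre dimension of $Y\to\cE$ has maximum $h_0=h(\m,\m')$ and minimum $h(\m^\flat,\m'^\flat)$. Hence condition (4) is equivalent to each of the following statements:
\begin{equation}\label{eqn bundle}
Y\text{ is a vector bundle over }\cE;\qquad\dim Y\geq\dim\cE+h_0.
\end{equation}

\subsection{Proof of Theorem \ref{thm criterion}}
If (4) holds, then $H^*_c(Y)$ is one-dimensional, with weight equal to its degree. So (1) and (3) follow from Theorem \ref{thm main}. Clearly (3) implies (2).

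The complex $\cC$ is the tensor product of the Koszul complex of $(y_c)_{c\notin K}$ with the subcube indexed by $J\subset K$. The zeroth homology of that subcube is
\[ \bar I=I_K\Big/\sum_{c\in K}y_c\,I_{K\setminus\{c\}}. \]
Since $I_K\subset I_{K\setminus\{c\}}$, this is a finitely generated graded $S_0$-module. It has rank one, because $\epsilon^+$ lies in every $I_J$ and is non-zero in $S_0$. The spectral sequence of the tensor product gives
\[ H_0(\cC)\cong\bar I\otimes_{S_0}\C,\qquad H_1(\cC)\twoheadrightarrow\mathrm{Tor}_1^{S_0}(\bar I,\C). \]
If (2) holds, then $\bar I$ is free of rank one, and (1) follows.

It remains to show that (1) implies (4). Assume (1). Then $\bar I$ is cyclic, so the image of $I_K$ in $S_0$ is generated by one homogeneous polynomial $g\neq0$. Restrict to the open set where $t_c\neq0$ for all $c\in K$. This set is $T\times^{T_0}(\cE\times\cH^+)$, and it meets $Y(\w_K)$ in $T\times^{T_0}Y$. The restriction shows that $g$ is the push-forward of a class in $H_*^{T_0}(Y)$. Therefore
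\begin{equation}\label{eqn codim}
\deg g\geq\dim\cE+\dim\cH^+-\dim Y.
\end{equation}
It also shows that $g$ divides the class of every $T_0$-stable subvariety of $Y$, since such a class is the restriction of the class of the closure of its $T$-saturation.

Let $\cH_0\subset\cH^+$ be the fibre over $o$, and write $\mathrm{eu}$ for the product of the weights of a representation. The subvarieties $\cE\times0$ and $\{o\}\times\cH_0$ have classes
\[ \mathrm{eu}(\cH_0)\,\mathrm{eu}(\cH^+/\cH_0)\quad\text{and}\quad\mathrm{eu}(\cE)\,\mathrm{eu}(\cH^+/\cH_0). \]
By the description of the weights, $\mathrm{eu}(\cH_0)$ and $\mathrm{eu}(\cE)$ are non-zero and coprime. So $g$ divides $\mathrm{eu}(\cH^+/\cH_0)$, and $\deg g\leq\dim\cH^+-h_0$. With \eqref{eqn codim} this gives $\dim Y\geq\dim\cE+h_0$. By \eqref{eqn bundle}, (4) holds. \qed

\subsection{Proof of Corollary \ref{cor converse}}
Suppose that $\Delta_i=[\nu^a\rho,\nu^b\rho]$ precedes $\Delta_j=[\nu^{a'}\rho,\nu^{b'}\rho]$ with $i<j$. Define $\Delta'$ by $\Delta'^*=[\nu^{a'-1}\rho,\nu^b\rho]\subset\Delta_i$. If necessary, complete $\Delta'$ to a sequence $\m'$ for $G_n$ by adding one cuspidal representation on an unrelated line. Then $\lambda(\m')^\vee$ is irreducible and generic.

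The space $\cE(\m)$ contains an operator whose type is obtained from $\m$ by replacing $\Delta_i,\Delta_j$ by their union and intersection. Of these four segments, only $\Delta_i$ satisfies \eqref{eqn pole} with $\Delta'$. So the fibre dimension of $Y\to\cE$ is not constant. By \eqref{eqn bundle} and Theorem \ref{thm criterion}, the Hom space is not one-dimensional. \qed

\section{Examples}

\subsection{Essentially square-integrable quotients}\label{ss steinberg}
Let $\m'=(\Delta')$ with $\Delta'^*=[\rho,\nu^{l-1}\rho]$. The fibre of $Y$ over $N$ is the kernel of $N^l:V_\rho\to V_{\nu^l\rho}$. As $l\,n(\rho)=n$, this map is identically zero unless $n(\rho)=1$ and $\Delta_1,\dots,\Delta_r$ partition $[\rho,\nu^n\rho]$ in increasing order. Outside this case \eqref{eqn chan} holds. In this case $Y=\{u_1\cdots u_{r-1}v=0\}\subset\C^r$ is the complement of a torus, and Theorem \ref{thm main} gives
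\[ \dim\Ext^i_{G_n}(\lambda(\m),\St(\Delta')^\vee)=\binom r{i+1}. \]
For $i=0$ this agrees with the multiplicities computed in \cite{Qa23}.

\subsection{Richardson varieties}\label{ss richardson}
Let $B_r\subset\mathrm{GL}_r(\C)$ be the upper triangular subgroup and $U^-$ the lower unitriangular subgroup. For a permutation $w$ of $r$ letters, $\mathcal R_w=U^-\cap B_rwB_r$ is an open Richardson variety. Up to a shift, $H^*_c(\mathcal R_w)$ is the Ext-space between the Verma modules indexed by $1$ and $w$ in the principal block of category $\mathcal O$ for $\mathfrak{sl}_r$ \cite{RSW14}.

\begin{proposition}
For each $r$ there are $n$, a sequence $\m$ and a standard sequence $\m'$ such that, for all $i$,
\[ \dim\Ext^i_{G_n}(\lambda(\m),\lambda(\m')^\vee)=\sum_w\sum_k\dim\gr^W_kH_c^{k+i}(\mathcal R_w,\mathbb Q). \]
\end{proposition}

\begin{proof}
Take $\Delta_i=[\nu^i,\nu^{r+i}]$ for $1\leq i\leq r$. Write $V_d=V_{\nu^d}$ and $N_d=N|_{V_d}$. Then $V_r=V_{r+1}=\C^r$ and $N_r\in U^-$. In $V_{r+1}$ consider the flags
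\[ F_a=N^{r+1-a}V_a,\qquad F'_b=\ker(N^b|_{V_{r+1}})\qquad(1\leq a,b\leq r). \]
They are the translates of the standard flag by $N_rg$ and $g'$, for unique $g,g'\in U^-$. Here $g$ and $g'$ depend algebraically on the $N_d$ with $d\neq r$. We may thus replace the coordinate $N_r$ by $g'^{-1}N_rg$. This shows that the locus in $\cE(\m)$ where the flags have relative position $w$ is the product of $\mathcal R_w$ with an affine space.

Let $\m'$ contain $m_{ab}$ copies of the segment $\Delta'_{ab}$ with $\Delta_{ab}'^*=[\nu^a,\nu^{r+b}]$, in a standard order. Adjust the ranks by adding a cuspidal representation on an unrelated line to $\m$ or $\m'$. This does not change $Y$. Over the locus $w$, the variety $Y$ is a vector bundle of rank
\[ h_w=\sum_{a,b}m_{ab}\dim(F_a\cap F'_b). \]
The numbers $\dim(F_a\cap F'_b)$ determine $w$. So we can choose the $m_{ab}$ such that any two of the $h_w$ differ by more than $\dim U^-$. Then all boundary maps of the stratification vanish for degree reasons, and $H^*_c(Y)$ has the same weight-graded pieces as the direct sum over the strata. A vector bundle shifts degree and weight equally, so Theorem \ref{thm main} gives the formula.
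\end{proof}

\end{document}
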